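# Zero Teichmüller distance implies conformal conjugacy: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prado proved that two unicritical, off-critically hyperbolic, non-Chebyshev generalized polynomial-like maps at Teichmüller distance zero are conformally conjugate near their Julia sets. We give a short proof that works for all generalized polynomial-like maps. In linearizing coordinates at one repelling periodic point, almost conformal conjugacies become almost conformal homeomorphisms of the whole plane. A subsequence converges to a linear map, which descends to the required conjugacy.

## 1. The result

A *generalized polynomial-like map* is a holomorphic map $f:U_0\cup\dots\cup U_s\to U$ of total degree at least 2 with the following properties. The sets $U,U_i\subset\mathbb C$ are open topological discs, the $U_i$ are pairwise disjoint and compactly contained in $U$, and each $f:U_i\to U$ is proper. The *filled Julia set* consists of the points that can be iterated forever. Its boundary is the *Julia set* $J_f$.

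A *conjugacy* from $f$ to $g$ is a homeomorphism $h$ between open neighborhoods of $J_f$ and $J_g$ such that $h(J_f)=J_g$ and $h\circ f=g\circ h$ near $J_f$. The *Teichmüller distance* $d_T([f],[g])$ is the infimum of $\log K$ over all $K$-quasiconformal conjugacies. In [Pr, Definition 2.5] these conjugacies extend a homeomorphism $h_0:J_f\to J_g$. The following theorem applies whether $h_0$ is held fixed or allowed to vary.

**Theorem.** *Let $f$ and $g$ be generalized polynomial-like maps. Let $h_n$ be $K_n$-quasiconformal conjugacies from $f$ to $g$, on neighborhoods that may depend on $n$, with $K_n\to1$. Then there is a biholomorphic conjugacy $H$ from $f$ to $g$.*

*Moreover, a subsequence of $(h_n)$ converges to $H$ pointwise on $J_f$. In particular, if all the $h_n$ extend the same map $h_0:J_f\to J_g$, then so does $H$.*

Thus $d_T([f],[g])=0$ implies that $f$ and $g$ are conformally conjugate near their Julia sets. This contains the main theorem of [Pr].

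### Previous results

Sullivan [S2] proved this for real polynomial-like maps with connected Julia set, using external classes and the rigidity of expanding circle maps.

Prado [Pr] proved it for non-Chebyshev generalized polynomial-like maps with one critical point that are *off-critically hyperbolic*. This means that the critical point lies in the Julia set and that, for each neighborhood of it, the points of the Julia set whose orbits avoid that neighborhood form a hyperbolic set. His proof first observes that the moduli of all multipliers are preserved. It then constructs transitive hyperbolic sets with dense union and shows that they eventually carry no invariant affine structure. Finally, it applies Sullivan's rigidity theorem for nonlinear conformal repellers [S1] and continues the resulting maps analytically.

Przytycki and Urbański [PU] proved rigidity from the moduli of multipliers for tame rational maps. Inou [I, §2] notes that their proof also applies to tame polynomial-like maps. Ji and Xie [JX] treated all non-exceptional rational maps, obtaining nonlinearity from homoclinic orbits. Theirs is the most streamlined version of this route that I know, and it still rests on Sullivan's rigidity theorem.

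### What is new

The proof below uses the quasiconformal maps directly and never compares multipliers. It needs no hyperbolic sets, affine structures, external classes, invariant measures or rigidity theorems. It also removes Prado's extra hypotheses: the number and behavior of the critical points are arbitrary, and Chebyshev maps are allowed. It does not reprove the theorems of [PU] and [JX], whose hypotheses concern only multipliers.

The idea of magnifying a conjugacy by the dynamics is classical; see [S1], [T] and, for circle maps, [dF]. Step 4 is in the spirit of Buff and Epstein [BE]. They extend analytically a semiconjugacy on the Julia set of a rational map, assuming that it has a nonzero complex derivative at one repelling periodic point. None of these results is used here.

## 2. Three classical facts

Write $\mathbb D$ for the unit disc and $B(x,r)$ for the open disc with center $x$ and radius $r$.

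**(A) Julia sets.** *The set $J_f$ is compact, has no isolated points, and satisfies $f^{-1}(J_f)=J_f$. It contains a repelling periodic point, and only finitely many periodic points of each period. If an open set $N$ meets $J_f$, then $f^m(N\cap J_f)=J_f$ for all large $m$.*

For polynomials these are results of Fatou and Julia [M, §§4, 14]. They carry over to $f$ because, near its filled Julia set, $f$ is topologically conjugate to a polynomial of the same degree. This is the straightening theorem of [DH], extended to disconnected domains in [L]. (Smooth boundaries and disjoint closures of the $U_i$ can be arranged by shrinking $U$ slightly and taking its preimage. This does not change $J_f$.)

**(B) Koenigs linearization** [M, §8]. *Let $F$ be holomorphic near a fixed point $p$ that is repelling, so that $\lambda=F'(p)$ satisfies $|\lambda|>1$. Then there is a univalent map $\varphi:\mathbb D\to\mathbb C$ with $\varphi(0)=p$ and*
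$$F(\varphi(z/\lambda))=\varphi(z)\qquad(z\in\mathbb D).$$
*Being repelling is invariant under local topological conjugacy of holomorphic maps.*

**(C) Quasiconformal compactness.** *If $w_n:\mathbb C\to\mathbb C$ are $K_n$-quasiconformal homeomorphisms fixing $0$ and $1$, and $K_n\to1$, then $w_n\to\mathrm{id}$ locally uniformly.*

Indeed, for each $K$ the $K$-quasiconformal homeomorphisms fixing $0$ and $1$ form a compact family, and a $1$-quasiconformal map is conformal [A, Chapters II–III].

## 3. Proof of the theorem

### Step 1. Poincaré functions

Choose a repelling periodic point $p\in J_f$, of period $k$. Put $F=f^k$ and $G=g^k$, on their natural open domains. The points $h_n(p)\in J_g$ are fixed by $G$. By (A) we may pass to a subsequence along which they all equal one point $q$. By (B), $q$ is repelling. Let $\lambda=F'(p)$ and $\mu=G'(q)$, and let $\varphi,\psi:\mathbb D\to\mathbb C$ be linearizing maps at $p$ and $q$ as in (B).

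Extend $\varphi$ by the formula
$$\Phi(z)=F^m\big(\varphi(z/\lambda^m)\big)\qquad(m\ge0,\ |z|<|\lambda|^m),$$
wherever the right side is defined. By (B), neither its being defined nor its value depends on $m$. So $\Phi$ is holomorphic and nowhere locally constant on an open set containing $\mathbb D$.

Put $E_f=\Phi^{-1}(J_f)$. Since $f^{-1}(J_f)=J_f$, for $|z|<|\lambda|^m$ we have
$$z\in E_f\iff\varphi(z/\lambda^m)\in J_f. \tag{1}$$
In particular, $E_f$ is closed in $\mathbb C$. The open set $\varphi(\mathbb D\setminus\{0\})$ meets $J_f$ because $p$ is not isolated in $J_f$. Hence (A) gives
$$\Phi(E_f\setminus\{0\})=J_f. \tag{2}$$

Define $\Psi$ and $E_g=\Psi^{-1}(J_g)$ in the same way from $G$, $\psi$ and $\mu$.

### Step 2. Lift each conjugacy to the whole plane

On a small disc about $0$, the map $v_n=\psi^{-1}\circ h_n\circ\varphi$ is a $K_n$-quasiconformal embedding that fixes $0$ and satisfies $v_n(z)=\mu\,v_n(z/\lambda)$. Therefore each of the $K_n$-quasiconformal embeddings
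$$z\mapsto\mu^m v_n(z/\lambda^m),\qquad m=0,1,2,\dots,$$
extends the previous one. Their domains and their images exhaust $\mathbb C$, because $|\lambda|,|\mu|>1$. Together they define a $K_n$-quasiconformal homeomorphism $u_n:\mathbb C\to\mathbb C$ fixing $0$.

By construction, for given $n$ and $z$ and all large $m$,
$$h_n\big(\varphi(z/\lambda^m)\big)=\psi\big(u_n(z)/\mu^m\big).$$
Since $h_n$ is injective and $h_n(J_f)=J_g$, (1) shows that $z\in E_f$ if and only if $u_n(z)\in E_g$. For such $z$, apply $G^m$ to both sides and use $G^m\circ h_n=h_n\circ F^m$ on $J_f$. We obtain
$$u_n(E_f)=E_g,\qquad h_n\circ\Phi=\Psi\circ u_n\quad\text{on }E_f. \tag{3}$$

### Step 3. Pass to a linear limit

Write $u_n=c_nw_n$ with $c_n=u_n(1)$. By (C), both $w_n$ and $w_n^{-1}$ tend to the identity locally uniformly. We show that $c_n$ stays away from $0$ and $\infty$.

By (2) there is $a\in E_f\setminus\{0\}$ with $\Phi(a)=p$. Then $u_n(a)\ne0$, and (3) gives $\Psi(u_n(a))=q=\Psi(0)$. Since $\Psi$ is injective on $\mathbb D$,
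$$|c_n|\,|w_n(a)|=|u_n(a)|\ge1.$$
As $w_n(a)\to a$, the numbers $c_n=u_n(1)$ stay away from $0$. Exchanging the roles of $f$ and $g$, we see that the numbers $u_n^{-1}(1)=w_n^{-1}(1/c_n)$ also stay away from $0$. Hence $(c_n)$ is bounded.

Pass to a subsequence with $c_n\to c\ne0$. Then $u_n(z)\to cz$ and $u_n^{-1}(z)\to z/c$. Since $E_f$ and $E_g$ are closed, $cE_f=E_g$. By (2) and (3), the maps $h_n|_{J_f}$ and $h_n^{-1}|_{J_g}$ converge pointwise to maps $h:J_f\to J_g$ and $\tilde h:J_g\to J_f$ satisfying
$$h(\Phi(z))=\Psi(cz),\qquad \tilde h(\Psi(cz))=\Phi(z)\qquad(z\in E_f). \tag{4}$$
Thus $\tilde h=h^{-1}$. Letting $n\to\infty$ in $h_n\circ f=g\circ h_n$ gives $h\circ f=g\circ h$ on $J_f$.

### Step 4. Descend

Let $x\in J_f$, and use (2) to choose $z_0\in E_f$ with $\Phi(z_0)=x$. There are an integer $e\ge1$ and a local holomorphic coordinate $z=\zeta(t)$, with $\zeta(0)=z_0$, such that $\Phi(\zeta(t))=x+t^e$. The average
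$$\frac1e\sum_{\omega^e=1}\Psi\big(c\,\zeta(\omega t)\big)$$
is holomorphic near $t=0$, and its Taylor series contains only powers of $t^e$. So it equals $H_x(x+t^e)$ for a function $H_x$ holomorphic near $x$. If $x+t^e\in J_f$, then every $\zeta(\omega t)$ lies in $E_f$, and by (4) every term of the sum equals $h(x+t^e)$. Hence $H_x=h$ on $J_f$ near $x$.

These local extensions glue. By the Lebesgue number lemma, there is $r>0$ such that for every $x\in J_f$ we can choose $H_x$ holomorphic on $B(x,2r)$ and equal to $h$ on $J_f\cap B(x,2r)$. Suppose that $x,y\in J_f$ and that $B(x,r)$ meets $B(y,r)$. Then the convex open set $B(x,2r)\cap B(y,2r)$ contains $y$, which is an accumulation point of $J_f$. By the identity theorem, $H_x=H_y$ on this set. So the functions $H_x|_{B(x,r)}$ define a holomorphic extension $H$ of $h$ to a neighborhood of $J_f$.

In the same way, $h^{-1}$ has a holomorphic extension $\tilde H$ to a neighborhood of $J_g$. The identities
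$$\tilde H\circ H=\mathrm{id},\qquad H\circ f=g\circ H$$
hold on $J_f$. Since $J_f$ has no isolated points, they hold on an open neighborhood $W$ of $J_f$. The first shows that $H$ maps $W$ biholomorphically onto an open neighborhood of $H(J_f)=J_g$. The second shows that $H$ is a conjugacy. Finally, $H=h=\lim h_n$ on $J_f$ along the chosen subsequence. ∎

## References

[A] L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., Amer. Math. Soc., 2006.

[BE] X. Buff and A. Epstein, From local to global analytic conjugacies, *Ergodic Theory Dynam. Systems* 27 (2007), 1073–1094.

[dF] E. de Faria, Quasisymmetric distortion and rigidity of expanding endomorphisms of $S^1$, *Proc. Amer. Math. Soc.* 124 (1996), 1949–1957.

[DH] A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, *Ann. Sci. École Norm. Sup.* 18 (1985), 287–343.

[I] H. Inou, Combinatorics and topology of straightening maps II: Discontinuity, arXiv:0903.4289.

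[JX] Z. Ji and J. Xie, Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics, *Forum Math. Pi* 11 (2023); arXiv:2205.13258.

[L] M. Lyubich, On the Lebesgue measure of the Julia set of a quadratic polynomial, Stony Brook IMS Preprint 1991/10.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton Univ. Press, 2006.

[Pr] E. A. Prado, Teichmüller distance for some polynomial-like maps, Stony Brook IMS Preprint 1996/2; arXiv:math/9601214.

[PU] F. Przytycki and M. Urbański, Rigidity of tame rational functions, *Bull. Polish Acad. Sci. Math.* 47 (1999), 163–182.

[S1] D. Sullivan, Quasiconformal homeomorphisms in dynamics, topology, and geometry, *Proceedings of the International Congress of Mathematicians* (Berkeley, 1986).

[S2] D. Sullivan, Bounds, quadratic differentials, and renormalization conjectures, in *Mathematics into the Twenty-first Century*, AMS Centennial Publications II, 1992.

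[T] P. Tukia, Differentiability and rigidity of Möbius groups, *Invent. Math.* 82 (1985), 557–578.
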